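\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\eop}{\ \ \ $\Box$\medskip}

\title{Common Tangents to Four Quadrics in a Basket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all configurations of four spheres with infinitely many common tangent lines, over the complex numbers and in any curvature. In projective terms, the spheres are arbitrary smooth quadric surfaces which contain a common smooth conic, or are tangent along conics to one quadric of rank at least three.

\medskip\noindent
For real spheres in Euclidean space, Borcea, Goaoc, Lazard and Petitjean proved that the centers must be collinear. We obtain the same answer in hyperbolic space, two further families in $\C^3$, and three further families in real elliptic space.
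\end{abstract}

\section*{Introduction}

Lines in three-space depend on four parameters, so four quadric surfaces normally have finitely many common tangents. For four spheres in $\mathbb R^3$ this number is at most twelve \cite{MPT}, \cite{ST1}. Borcea, Goaoc, Lazard and Petitjean \cite{BGLP1}, \cite{BGLP2} described the exceptions: {\em four distinct spheres have infinitely many common real tangents exactly when their centers are collinear and they have one common real tangent.} Equal radii had been treated in \cite{MPT}, and mixed problems for spheres and lines in \cite{MST}, \cite{MS}. See \cite{ST2} for a survey.

The proof in \cite{BGLP1} relies on reality, and that paper ends by noting that more can happen over $\C$. It also studies quadrics with a common {\em basket}, that is, a quadric of rank at least three which touches each of them along a conic. The lines on the basket are common tangents, and one may ask when there are infinitely many others. We settle both questions. The second is the problem of four spheres in non-Euclidean geometry.

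\medskip\noindent
{\bf Definition:}\ Let $V=\C^4$, and let $\Omega$ be a quadratic form of rank three or four on $V^*$, the tangential equation of the {\bf absolute}. If $a\in V$ is non-zero and the form $\Omega(\xi)-\xi(a)^2$ is non-degenerate, the smooth quadric with this tangential equation is the {\bf sphere} $S(a)$ with center $[a]$. A plane $\xi$ is {\bf isotropic} if $\Omega(\xi)=0$. A line is {\bf proper} if $\Omega$ is non-degenerate on the pencil of planes through it.

\medskip
Rank three is the {\em flat case}. Take $\Omega=\xi_1^2+\xi_2^2+\xi_3^2$ and $a=(1,c)/r$. Then $S(a)$ is the sphere $|x-c|^2=r^2\neq0$ in $\C^3$, where $|x|^2=x\cdot x$ is the standard quadratic form. These are all the smooth quadrics through a fixed smooth conic. Dually, they are the smooth quadrics with a fixed cone as basket. A proper line is an affine line whose direction $v$ satisfies $|v|^2\ne0$.

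Rank four is the {\em curved case}. We use $\Omega$ to identify $V$ with $V^*$, and write $x\cdot y$ for the bilinear form and $|x|^2=x\cdot x$. The spheres are all the smooth quadrics having the absolute $Q=\{|x|^2=0\}$ as a basket. The condition on $a$ is $|a|^2\neq1$, and the radius is given by $\sin^2r=1/|a|^2$. Horospheres, for which $|a|^2=0$, are allowed.

\medskip\noindent
{\bf Convention:}\ {\em The four spheres $S(a_i)$ are always distinct. Improper common tangents are elementary and are listed in section 1. All real lines of Euclidean, hyperbolic or elliptic space are proper.}

\begin{theorem}\label{flat}
Four spheres in $\C^3$, with centers $c_i$ and radii $r_i$, have infinitely many proper common tangents if and only if one of the following holds:

(i) the centers are collinear and there is a proper common tangent;

(ii) the centers are the vertices of a parallelogram with center $o$ whose sides have squared length zero, and $r_i^2-\frac12|c_i-o|^2$ is independent of $i$;

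(iii) the centers are the vertices of a tetrahedron with four isotropic faces, and the $r_i^2$ are equal.
\end{theorem}

In the curved case, let $J$ be an isometry of $V$ with $J^2=-1$. The {\em partner} of $a$ is $a^J=Ja/\sqrt{|a|^2-1}$. Outside the horospherical case, the radii of $S(a)$ and $S(a^J)$ add up to $\pi/2$.

\begin{theorem}\label{curved}
Let $\Omega$ have rank four. Four spheres with collinear centers have infinitely many proper common tangents as soon as they have one. Four spheres with non-collinear centers have infinitely many proper common tangents if and only if, after renumbering the $a_i$ and changing their signs, one of the following holds.

\medskip
(i) There are a proper line $\ell$ and a number $\rho$ such that each $a_i$ either lies on $\ell$ with $|a_i|^2=1/\rho$, or lies on the polar of $\ell$ with $|a_i|^2=1/(1-\rho)$.

\medskip
(ii) $a_2=a_1^J$ and $a_4=a_3^J$, for one and the same $J$.

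\medskip
(iii) The $a_i$ form an orthogonal basis, and $\sum 1/|a_i|^2=2$.

\medskip
(iv) Under some isometry of $V$ with the $2\times2$ matrices, equipped with the form $\det$, we have $a_i=\mu_ic_i$, where corresponding entries of the matrices $c_i$ agree up to sign and $(|a_i|^2-2)/\mu_i^2$ is independent of $i$.

\medskip
(v) The centers are coplanar, and are the four points $(\pm1:\pm1:\pm1)$ in coordinates on their plane with the following property. Write
$$|x|^2=\textstyle\sum d_jx_j^2+2(h_1x_2x_3+h_2x_1x_3+h_3x_1x_2),$$
and, for $a_i=\mu_i(\epsilon_1,\epsilon_2,\epsilon_3)$ with $\epsilon_j=\pm1$, define $\tau,b_1,b_2,b_3$ by the four equations
$$\mu_i^{-2}=\tau+2(b_1\epsilon_2\epsilon_3+b_2\epsilon_1\epsilon_3+b_3\epsilon_1\epsilon_2).$$
Then either $d_2=d_3=h_2=h_3=b_2=b_3=0$ and $h_1=2b_1$; or $d_1=d_2=d_3=0$ and, with $b'_j=b_j-h_j$, there is a $\nu$ such that
$$b_j^2-b_j'^2=\nu\quad(j=1,2,3),\qquad 2(b_1b_2b_3-b_1'b_2'b_3')=\nu\tau .$$

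(vi) The $a_i$ form a basis, and in the coordinates $x_i=a_i\cdot x$ the form $|x|^2$ is one of:
\begin{align*}
(a)\quad&2\alpha(x_1x_2+x_3x_4)+2\beta(x_1x_3+x_2x_4)+2\gamma(x_1x_4+x_2x_3),\\
(b)\quad&2\lambda x_1(x_2+x_3+x_4)-\mu(x_2^2+x_3^2+x_4^2+x_2x_3+x_2x_4+x_3x_4),\\
(c)\quad&\omega x_4^2-2\mu(x_1x_2+x_1x_3+x_2x_3),\\
(d)\quad&\omega x_4^2+\omega x_1(x_2+x_3)+2\mu(x_2^2+x_2x_3+x_3^2),
\end{align*}
with $\alpha\beta\gamma\ne0$ in (a), $\lambda^2=\mu^2+\mu$ in (b), and $\omega^2=4\mu(\omega+3\mu-2)$ in (c) and (d).
\end{theorem}

Cases (ii) and (iii) of Theorem \ref{flat} cannot occur in Euclidean space, so it contains the theorem of \cite{BGLP1}. In the other two space forms the answer is as follows.

\begin{cor}\label{hyp}
Four spheres or horospheres in hyperbolic three-space have infinitely many common tangent geodesics if and only if their centers are collinear and they have a common tangent.
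\end{cor}

\begin{cor}\label{ell}
Four spheres in elliptic space $P_3(\mathbb R)$, with centers $c_i$ and radii $r_i\in(0,\pi/2)$, have infinitely many common real tangents if and only if either the centers are collinear and there is a common real tangent, or the centers are not collinear and, after renumbering, one of the following holds:

(i) each center lies on a line $\ell$ or on its polar, the radii being $r$ on $\ell$ and $\pi/2-r$ on the polar;

(ii) $c_2=Jc_1$ and $c_4=Jc_3$ for a real orthogonal $J$ with $J^2=-1$, we have $r_1+r_2=r_3+r_4=\pi/2$, and none of the four balls contains another;

(iii) the centers are pairwise at distance $\pi/2$, and $\sum\sin^2r_i=2$.
\end{cor}

We do not classify quadruples of quadrics which have neither a common basket nor a common conic.

In the flat case we start from the cubic and quartic of \cite{MPT}, \cite{ST1}. As in \cite{BGLP1}, we examine them on the conic at infinity. Over $\C$ they can meet there, and the new point is that a common component must have a flex at every such point. In the curved case we study the points where a curve of common tangents runs into the absolute. This idea, and the word {\em bond}, come from the theory of mobile linkages \cite{HSS}, \cite{GGLS}. The tangents in case (iv) form a curve of bidegree $(2,2)$ of the kind studied in \cite{MST}.

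\medskip\noindent
There are seven sections:

\medskip
1.\ Tangents as quadratic forms

2.\ Coplanar centers

3.\ Four spheres in $\C^3$

4.\ Partners and sign changes

5.\ Bonds

6.\ Recovering the absolute from the bonds

7.\ Common tangents in real space forms

\section{Tangents as quadratic forms}

In this section we treat the flat and curved cases together.

For a line $L$, let $L^\perp\subset V^*$ be the space of linear forms vanishing on it. Then $L$ is tangent to $S(a)$ exactly when $\Omega(\xi)-\xi(a)^2$ is degenerate on $L^\perp$.

If $\Omega$ vanishes on $L^\perp$, then $L$ is tangent to every sphere. These lines are the generators of $Q$, or the tangents of the absolute conic. If $\Omega$ has rank one on $L^\perp$, with kernel $\xi$, the condition is $\xi(a)=0$. So further improper common tangents exist exactly when the centers lie in an isotropic plane, and then there is a whole pencil of them.

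If $L$ is proper, $L^\perp$ has a basis $\xi,\eta$ with $\Omega(\xi)=\Omega(\eta)=0$ and $\Omega(\xi,\eta)=2$. It is unique up to order and $(\xi,\eta)\mapsto(t\xi,\eta/t)$. We call the order an {\em orientation} of $L$, and put
$$P(x)=\xi(x)\eta(x).$$
The determinant of the tangential equation on $L^\perp$ is $4(P(a)-1)$. Thus
\begin{equation}\label{tan}
L \mbox{ is tangent to } S(a)\iff P(a)=1 .
\end{equation}
In the curved case, $P(x)$ is the squared norm of the component of $x$ orthogonal to $L$, so $|x|^2-P$ has rank two. In the flat case, $P(1,c)$ is the squared distance from $c$ to $L$, and $|x|^2-P$ has rank one on the plane at infinity.

By (\ref{tan}), spheres with a proper common tangent have distinct centers. If there are infinitely many proper common tangents, we fix an irreducible algebraic curve $C$ of them. The polar values $P_{ij}=P(a_i,a_j)$ are functions on $C$.

\begin{lemma}\label{point}
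If $f,a_1,a_2\in V$ are independent, only finitely many proper common tangents to $S(a_1)$ and $S(a_2)$ pass through $[f]$.
\end{lemma}

\pf On the three-space $f^\perp\subset V^*$, the $a_i$ are independent linear forms, and the conics $\Omega-a_i^2$ have rank at least two. They have infinitely many common tangents only if they are smooth and equal, or singular with the same vertex $\zeta$. In the first case $\Omega$ is a combination of $a_1^2$ and $a_2^2$, so the conics are not smooth. In the second, $\Omega(\zeta,\cdot)=\zeta(a_1)a_1=\zeta(a_2)a_2$ on $f^\perp$. This form must be zero, so no $L^\perp$ containing $\zeta$ is non-degenerate.\eop

\begin{lemma}\label{col}
Spheres with collinear centers and a proper common tangent $L$ have infinitely many proper common tangents.
\end{lemma}

\pf Let $N=\langle n_1,n_2\rangle\subset V^*$ annihilate the centers, and put $D\xi=\Omega(\xi,n_1)n_2-\Omega(\xi,n_2)n_1$. The group $\exp(tD)$ preserves every one of the spheres. Suppose that it fixes $L$. Then $D$ is skew on $L^\perp$, hence invertible or zero there. If it is invertible, $L^\perp=N$ and $P(a_i)=0$. If it is zero, $N$ is the orthogonal complement of $L^\perp$. In the flat case this puts the centers at infinity, and in the curved case it gives $|a_i|^2=P(a_i)=1$. All of these are excluded.\eop

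\begin{lemma}\label{const}
If the centers are not collinear and some $P_{ij}$, $i\ne j$, is constant on $C$, then we are in case (i) of Theorem \ref{curved}.
\end{lemma}

\pf Let $P_{12}$ be constant, and let $a_3$ be any center off the line $\ell$ through $a_1,a_2$. Orient the lines of $C$ locally and scale so that $\xi(a_1)=\eta(a_1)=1$. Then $z=\xi(a_2)=1/\eta(a_2)$ is constant. If $z=\pm1$, all lines pass through $a_2\mp a_1$, against Lemma \ref{point}. If $t=\xi(a_3)$ were constant, all lines would pass through a fixed point of $W=\langle a_1,a_2,a_3\rangle$, again against Lemma \ref{point}. So $\ell$ has a basis $f,f'$ such that, in the basis $f,f',a_3$ of $W$,
$$\xi=(0,1,t),\qquad \eta=(1,0,1/t),$$
with $t$ variable.

In the flat case, let $n=(n_1,n_2,n_3)$ be the equation of the line at infinity of $W$. On this line $\det(|x|^2-P)=0$. The only terms in $t^{\pm2}$ come from $\det P$, which is a constant multiple of $(n_1/t+n_2t-n_3)^2$. So $n_1=n_2=0$ and $\ell$ is at infinity, a contradiction.

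In the curved case, $\det(|x|^2-P)=0$ on $W$. The terms in $t^{\pm2}$ give $|f|^2=|f'|^2=0$. With $g=f\cdot f'$, we get $|x|^2=2gP(x)$ on $\ell$, and $2g=|a_1|^2\ne1$. The equation now reads
$$(2f\cdot a_3-t)(2f'\cdot a_3-1/t)=(2g-1)(|a_3|^2-1).$$
So $a_3$ lies on the polar of $\ell$, and $(2g-1)(|a_3|^2-1)=1$. Here $g\neq0$, since otherwise $\ell$ is its own polar. This is case (i), with $\rho=1/(2g)$.\eop

\section{Coplanar centers}

Here we settle both theorems for centers which span a plane $W$.

\begin{prop}\label{cop}
If the centers span a plane and no $P_{ij}$, $i\ne j$, is constant on $C$, then case (ii) of Theorem \ref{flat} or case (v) of Theorem \ref{curved} holds. Conversely, in these cases there are infinitely many proper common tangents.
\end{prop}

\pf No three centers are collinear, since $P(a_1)=P(a_2)=P(a_3)=1$ would then determine $P_{12}$. Take coordinates and notation as in (v). By (\ref{tan}), the restriction of $P$ to $W$ is
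$$\bar P=\begin{pmatrix}y_1&b_3&b_2\\ b_3&y_2&b_1\\ b_2&b_1&y_3\end{pmatrix},\qquad y_1+y_2+y_3=\tau .$$
So $C$ maps onto a dense part of an irreducible curve $K$ in this affine $y$-plane, and $K$ is a component of the cubic
$$\det\bar P=y_1y_2y_3-\textstyle\sum b_j^2y_j+2b_1b_2b_3=0 .$$
A line in the cubic has the form $y_1=\mathrm{const}$, up to permutation. Along such a line the polar value of $\bar P$ on $(1,1,1)$ and $(1,-1,-1)$ is constant. Hence $K$ is not a line.

Suppose that the cubic does contain a line $y_1=\mathrm{const}$. Substitution gives $y_1=0$, $b_3=\epsilon b_2$ with $\epsilon=\pm1$, and $b_2^2(\tau-2\epsilon b_1)=0$. If $b_2\neq0$, then $\bar P$ vanishes at the centers with $\epsilon_2\epsilon_3=-\epsilon$, which is impossible. So if $K$ is a conic, then up to permutation
\begin{equation}\label{conic}
b_2=b_3=0,\qquad K:\ y_2y_3=b_1^2\neq0 .
\end{equation}

{\em Flat case.} Let $n$ be the equation of the line at infinity of $W$. On that line $\det(|x|^2-\bar P)=0$. This equation in $y$ has quadratic part proportional to $n_1^2y_2y_3+n_2^2y_1y_3+n_3^2y_1y_2$, and the three monomials are independent on $\sum y_j=0$. So $K$ is a conic, and (\ref{conic}) gives $n_2=n_3=0$. The centers are therefore the vertices $(\pm1,\pm1)$ of a parallelogram. If the metric is $d_2x_2^2+d_3x_3^2+2h_1x_2x_3$, the equation is
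\begin{equation}\label{second}
(d_2-y_2)(d_3-y_3)=(h_1-b_1)^2 .
\end{equation}
The metric is not zero, so comparison with (\ref{conic}) gives $d_2=d_3=0$ and $h_1=2b_1$. Then $r_i^2=\tau+\frac12|c_i-o|^2$, as required.

Conversely, put $o$ at the origin and write $c_i=\pm f\pm f'$ with $|f|^2=|f'|^2=0$. Take a line with unit direction $v$ parallel to $W$, meeting the normal to $W$ through $o$ at height $h$. Since $2(f\cdot v)(f'\cdot v)=f\cdot f'$, its squared distance from $c_i$ is
$$h^2-(f\cdot v)^2-(f'\cdot v)^2+\textstyle\frac12|c_i|^2 .$$
The four tangency conditions thus reduce to one equation in $h$ and $v$.

{\em Curved case.} The curve $K$ also lies on the cubic $\det(|x|^2-\bar P)=0$. The form $|x|^2-\bar P$ is non-zero at the centers, so the discussion of lines applies to this cubic too. If $K$ is a conic, the two residual lines are parallel. Hence $h_2=h_3=0$ and $K$ is also given by (\ref{second}). As $|x|^2$ has rank at least two on $W$, we obtain the first alternative of (v). If $K$ is a cubic, then $\det\bar P=\det(\bar P-|x|^2)$ on the $y$-plane. The quadratic terms give $d_j=0$, and the remaining terms give the second alternative.

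Conversely, in either alternative there are infinitely many $\bar P$, not all on a line, for which $\bar P$ and $|x|^2-\bar P$ have rank at most two. The radical of $W$ has dimension at most one, and the $\bar P$ which annihilate a given non-zero vector lie on a line. So for infinitely many of these $\bar P$ the two forms have no common kernel. Each form is a pull-back of the standard form on $\C^2$, and this gives an injective isometry $W\to\C^2\oplus\C^2$. By Witt's theorem it extends to $V$. The second summand is then a proper line whose form $P$ restricts to $\bar P$.\eop

\section{Four spheres in $\C^3$}

In this section the centers $c_i\in\C^3$ are affinely independent, and we complete the proof of Theorem \ref{flat}.

Put the origin at the radical center, so that $w=|c_i|^2-r_i^2$ is independent of $i$. Write $\sum\lambda_ic_i=0$ with $\sum\lambda_i=1$. For $t\in\C^4$, let $\lambda(t)=\sum\lambda_it_i$, and define $\nabla t\in\C^3$ by $\nabla t\cdot(c_i-c_j)=t_i-t_j$. The kernel of the form $G(t,t')=\nabla t\cdot\nabla t'$ consists of the constant vectors. Products in $\C^4$ are taken coordinatewise.

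To the line through $p$ with direction $v$ we attach $t_i=(c_i-p)\cdot v$. Then $\nabla t=v$ and $\lambda(t)=-p\cdot v$, and the tangency conditions are
$$t_i^2=G(t)\,(w+|p|^2-2c_i\cdot p).$$
They are equivalent to $\nabla t^2=-2G(t)p$ together with $\lambda(t^2)=G(t)(w+|p|^2)$. Eliminating $p$ gives
\begin{align*}
K&=G(t,t^2)-2G(t)\lambda(t)=0,\\
R&=G(t^2)-4G(t)\lambda(t^2)+4wG(t)^2=0 .
\end{align*}
Adding a constant $m$ to $t$ fixes $K$ and adds $4mK$ to $R$. So the proper common tangents correspond bijectively to the directions with $K=R=0$ which are off the conic $G=0$.

If $G=K=R=0$, then $\nabla t$ and $\nabla t^2$ span a totally isotropic subspace of $\C^3$ and are proportional. Hence {\em the $t_i$ take exactly two values}. In particular there are only finitely many such directions.

\begin{lemma}\label{flex}
Let $D$ be an irreducible curve on which $K=R=0$. At each point of $D$ on the conic $G=0$, the curve $D$ is smooth and has contact of order at least three with the tangent line of the conic.
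\end{lemma}

\pf Represent the point by a vector $\theta$ with entries $\pm1$. Put $t=\theta+s$, with $s$ in a complement of $\langle1,\theta\rangle$. Then $t^2=1+2\theta s+s^2$ and $G(t)=2G(\theta,s)+G(s)$. The linear part of $R$ is $-8G(\theta,s)\ne0$. So $D$ is smooth and tangent to the line $G(\theta,s)=0$, which is the tangent of the conic.

Parametrize $D$ by $s=\varepsilon s_1+O(\varepsilon^2)$, with $G(\theta,s_1)=0$. The equations $K=0$ and $R=0$ give
$$G(\theta,\theta s_1)=0,\qquad G(t)=\varepsilon^2G(\theta s_1)+O(\varepsilon^3).$$
Multiplication by $\theta$ is an involution of the plane $\C^4/\langle1,\theta\rangle$. The kernel of $G(\theta,\cdot)$ on this plane is a line, and it contains $s_1$ and $\theta s_1$. Hence $\theta s_1\equiv\pm s_1$ and $G(\theta s_1)=G(s_1)$. Therefore $2G(\theta,s)=G(t)-G(s)=O(\varepsilon^3)$.\eop

\begin{prop}
There are infinitely many proper common tangents if and only if $K$ vanishes identically.
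\end{prop}

\pf If $K\equiv0$, the quartic $R=0$ meets the conic in finitely many points and provides the tangents. Suppose that $K\not\equiv0$ and that $D$ is a common component of $K$ and $R$. By Lemma \ref{flex}, $D$ is not a conic.

If $D$ is a line, it is tangent to the conic at some $v_0=\nabla\theta$. Its unit vectors are $\pm(v_1+\kappa v_0)$, with $v_1$ fixed and $\kappa\in\C$. Choose $i\ne j$ with $\theta_i=\theta_j$. Then $((c_i-c_j)\cdot v)^2$ is constant for unit $v$ in $D$. So $P(c_i-c_j)$ and $P_{ij}$ are constant, against Lemma \ref{const}.

If $D$ is the cubic $K=0$, it meets the conic with multiplicity exactly two at each common point. So there are three such points, with tangents $T_1,T_2,T_3$, and $K=cT_1T_2T_3+Gl$ with $l$ linear. On the line $T_k$, the form $K$ has a triple zero and $G$ a double zero. Hence $l$ vanishes at the three points, which are not collinear. Then $l=0$ and $K$ is reducible, a contradiction.\eop

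\noindent
{\em Proof of Theorem \ref{flat}:}\ By Lemmas \ref{col} and \ref{const} and Proposition \ref{cop}, it remains to show that $K\equiv0$ is equivalent to (iii). The matrix $(g_{ij})$ of $G$ has zero row sums and no zero row. The vanishing of $K$ means, for distinct indices,
$$g_{ii}(1-2\lambda_i)=0,\qquad g_{ij}(1-4\lambda_i)=2g_{ii}\lambda_j,\qquad g_{ij}\lambda_k+g_{ik}\lambda_j+g_{jk}\lambda_i=0 .$$
So $\lambda_i=1/2$ if $g_{ii}\ne0$, and $\lambda_i=1/4$ if $g_{ii}=0$. As $\sum\lambda_i=1$, all $g_{ii}=0$ and all $\lambda_i=1/4$. Conversely, these conditions and the zero row sums imply the three equations.

Now $g_{ii}=0$ says that the face opposite $c_i$ is isotropic. If this holds for all $i$, the row sums give $g_{ij}=g_{kl}$ for complementary pairs. The double transpositions of the vertices are then isometries, so the centroid is equidistant from the vertices. It is the radical center exactly when the $r_i^2$ are equal.\eop

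\noindent
{\bf Remark:}\ Both (ii) and (iii) occur with real centers in Minkowski space. For the form $x^2+y^2-z^2$, the even sign changes of $(a,b,c)$ give a tetrahedron as in (iii) when $a^{-2}+b^{-2}=c^{-2}$.

\section{Partners and sign changes}

From now on $\Omega$ has rank four. This section deals with cases (i), (ii) and (iv) of Theorem \ref{curved}.

We use the classical description of lines by quaternions. Identify $V$ with the $2\times2$ matrices, so that $|x|^2=\det x$, and let $\bar x$ be the adjugate. Let $U$ be the set of matrices of trace zero and determinant one. The oriented proper lines are
$$L=\{x: ux=xv\},\qquad (u,v)\in U\times U .$$
The pair $(-u,-v)$ gives the opposite orientation, and $(u,-v)$ gives the polar line. The isometries $J$ with $J^2=-1$ are the left and right multiplications by elements of $U$. The isometry $x\mapsto\bar x$ exchanges left with right, and $u$ with $v$.

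The reflection in $L$ is $x\mapsto-uxv$, so (\ref{tan}) becomes
\begin{equation}\label{uv}
u\cdot(av\bar a)=k(a),\qquad k(a)=|a|^2-2 .
\end{equation}
Let $J$ be right multiplication by $w\in U$. Then $a^J=\mu aw$, where $\mu^2$ is determined by $k(\mu aw)=-\mu^2k(a)$. Since $wv\bar w=2(v\cdot w)w-v$, a tangent to $S(a)$ is tangent to $S(a^J)$ exactly when
\begin{equation}\label{partner}
(v\cdot w)\,(u\cdot aw\bar a)=0 .
\end{equation}
Take $w=\mathrm{diag}(i,-i)$. If $v\cdot w=0$, then
$$v=\begin{pmatrix}0&t\\-1/t&0\end{pmatrix},\qquad av\bar a=\begin{pmatrix}-n_2&n_1\\-n_3&n_2\end{pmatrix},\qquad n=t\,p^2+t^{-1}q^2 .$$
Here $p=(\alpha,\gamma)$ and $q=(\beta,\delta)$ are the columns of $a$, and $p^2=(\alpha^2,\alpha\gamma,\gamma^2)$ is the square of $p$ in $\mathrm{Sym}^2\C^2$.

\begin{prop}\label{suff}
In cases (i), (ii) and (iv), with non-collinear centers, there are infinitely many proper common tangents.
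\end{prop}

\pf (i) If $\ell$ is given by $(u_0,v_0)$, take all $(u,v_0)$ with $u\cdot u_0=1-2\rho$.

(ii) Take $v\cdot w=0$. By (\ref{partner}), it suffices to solve (\ref{uv}) for $a_1$ and $a_3$. Their columns are non-zero, since otherwise $a^J=\pm a$. The vectors $a_1v\bar a_1$ and $a_3v\bar a_3$ have constant norms. In their inner product, the coefficients of $t^{\pm2}$ are non-zero multiples of $\det(p_1,p_3)^2$ and $\det(q_1,q_3)^2$. These do not both vanish, because the centers are not collinear. So for general $t$ the two vectors span a non-degenerate plane, and there is a solution $u\in U$.

(iv) Take $u$ and $v$ antidiagonal, with parameters $s$ and $t$. Then (\ref{uv}) reads
$$\alpha^2t/s+\beta^2/(st)+\gamma^2st+\delta^2s/t=2k(a).$$
This is the same equation for all four spheres. At least three entries of $a$ are non-zero, so it defines a curve.\eop

For the rest of sections 4 to 6, the $a_i$ form a basis. Let $\tilde C$ be the smooth projective model of $C$.

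\begin{lemma}\label{etale}
The limits of $[\xi]$ and $[\eta]$ at any point of $\tilde C$ are distinct. Hence the orientations form an unramified double cover of $\tilde C$.
\end{lemma}

\pf For arbitrary representatives of $[\xi],[\eta]\in Q$, tangency means
\begin{equation}\label{hom}
2(a_i\cdot\xi)(a_i\cdot\eta)=\xi\cdot\eta\qquad(i=1,\dots,4).
\end{equation}
A common limit would be orthogonal to every $a_i$.\eop

\begin{prop}\label{pair}
Suppose that $a_1\cdot a_2=0$ and $(|a_1|^2-1)(|a_2|^2-1)=1$. If there are infinitely many proper common tangents, then (i), (ii) or (iv) holds. If neither (i) nor (ii) holds, three of the centers span an isotropic plane.
\end{prop}

\pf We first arrange that $a_2=a_1^J$, with $J$ right multiplication by $w\in U$, and that $v\cdot w=0$ on $C$. If $|a_1|^2\ne0$, let $w$ be the multiple of $a_1^{-1}a_2$ in $U$. By (\ref{partner}), either $v\cdot w=0$ or $u\cdot a_1wa_1^{-1}=0$ on $C$, and $x\mapsto\bar x$ reduces the second case to the first.

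If $|a_1|^2=0$, then $a_1,a_2$ span a generator. After applying $x\mapsto\bar x$ if necessary, they have the same column space, and $a_2=ia_1w$ for some $w\in U$. The vectors $a_1v\bar a_1$ are multiples of $a_1w\bar a_1\neq0$, and $k(a_1)\neq0$. So the second factor in (\ref{partner}) cannot vanish. In either case we may take $w=\mathrm{diag}(i,-i)$.

Suppose that $v$ is constant on $C$. Each equation (\ref{uv}) cuts an irreducible conic on $U$, because $|a_i|^2\neq1$. These four conics coincide, so the $a_iv\bar a_i$ are non-zero multiples of one vector $u_0$. If $|u_0|^2=0$, the $a_i$ are singular with the same column space, which is impossible. Otherwise take $u_0\in U$. Every center then lies on the line $(u_0,v)$ or on its polar, and (\ref{uv}) gives (i). The same applies if $u$ is constant.

Assume now that $u$ and $v$ both vary. Put $T=t^2$, and let $M(T)$ be the $3\times3$ matrix with columns $Tp_i^2+q_i^2$, for $i=1,3,4$. If $\det M\not\equiv0$, then $u$ is a rational function of $t$. The orientation cover is then the $t$-line with the involution $t\mapsto-t$, against Lemma \ref{etale}. So $M(T)\lambda(T)=0$ for a non-zero polynomial vector $\lambda$, chosen of least degree $d$. By (\ref{uv}), also $\sum\lambda_ik(a_i)=0$.

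We claim that $d\le1$. If some $k(a_i)\neq0$, then $\lambda$ lies in a fixed plane, and one row of $M$ restricted to that plane gives a relation of degree at most one. The bound is also clear if $M$ has rank one. Otherwise all $k(a_i)=0$ and $M$ has rank two. Its adjugate has degree at most two and its columns are multiples of $\lambda$. So $d\geq2$ would make the cokernel of $M$ constant, and with it $u$.

If $d=0$, then $\sum\lambda_ip_i^2=\sum\lambda_iq_i^2=0$. If no $\lambda_i$ is zero, the $p_i$ are parallel and so are the $q_i$, and the centers are collinear. So the relation has two terms. It says that one of the two centers is a multiple of the other one times $w$. By independence these centers are $a_3$ and $a_4$, and the relation between the $k(a_i)$ gives $a_4=a_3^J$. This is (ii).

If $d=1$, write $M=M_0+TM_1$ and $\lambda=\lambda^0+T\lambda^1$. Then $M_0\lambda^0=M_1\lambda^1=0$ and $M_1\lambda^0=-M_0\lambda^1=m\ne0$. Both $M_0$ and $M_1$ map the plane $\langle\lambda^0,\lambda^1\rangle$ into $\C m$, and $\sum\lambda_ik(a_i)$ vanishes on that plane. Hence the vectors
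$$(p_i^2\bmod m,\ \ q_i^2\bmod m,\ \ k(a_i))$$
are multiples of one vector. This holds for $i=2$ as well. By a left multiplication we may take $m=(1,0,0)$ or $m=(0,1,0)$.

For $m=(1,0,0)$, the vectors are $(\alpha_i\gamma_i,\gamma_i^2,\beta_i\delta_i,\delta_i^2,k(a_i))$. None is zero, since $k=-2$ on singular matrices. By independence, neither all $\gamma_i$ nor all $\delta_i$ vanish. Then every $a_i$ is proportional to $a_1$ or $a_2$, which is absurd.

For $m=(0,1,0)$, the vectors are $(\alpha_i^2,\gamma_i^2,\beta_i^2,\delta_i^2,k(a_i))$, and we have (iv). Up to the signs of whole columns, each of $c_3,c_4$ arises from $c_1$ by negating the second row or by negating one entry. They do not both arise in the first way, since $d\neq0$. So one of them has a column in common with $c_1$ and $c_2$, up to sign. These three centers lie in a tangent plane of $Q$.\eop

\section{Bonds}

This section studies the points where $C$ reaches the absolute. In view of Lemma \ref{const} and Proposition \ref{pair}, we assume here and in section 6 that {\em no $P_{ij}$ with $i\neq j$ is constant, and no pair of centers satisfies the hypothesis of Proposition \ref{pair}}.

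Use the coordinates $x_i=a_i\cdot x$. Let $e_i$ be the coordinate points, and write $|x|^2=\Omega(x)=\sum\omega_{ij}x_ix_j$. No two centers span a generator. The edge $e_ke_l$ is the polar of $a_ia_j$, so no edge lies on $Q$.

By (\ref{tan}), $\xi$ and $\eta$ have coordinates $z=(z_i)$ and $z^*=(1/z_i)$. The oriented proper common tangents are thus the solutions, in $(\C^*)^4/\C^*$, of
\begin{equation}\label{torus}
\Omega(z)=0,\qquad\Omega(z^*)=0,\qquad\Omega(z,z^*)=2,
\end{equation}
and $2P_{ij}=z_i/z_j+z_j/z_i$.

\medskip\noindent
{\bf Definition:}\ A {\bf bond} is a point of $\tilde C$ at which the limit line is not proper.

\medskip
Near a bond, choose holomorphic representatives $\xi,\eta$ with non-zero limits $\xi_0,\eta_0$. Then $\xi\cdot\eta$ vanishes to some order $m>0$, and the limit line is the generator $\xi_0\eta_0$. We call $\xi_0,\eta_0$ its {\em ends}. By (\ref{hom}), their supports $S,S'\subset\{1,2,3,4\}$ are disjoint. If $h\notin S\cup S'$, then $a_h$ lies on the generator, so there is at most one such index.

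If there is none, the bond is {\em ordinary}, and we give it the {\em type} $S|S'$ with weight $m$. Otherwise $a_h\cdot\xi$ vanishes to an order $m'$ with $0<m'<m$. We then give the bond two types: $S|(S'\cup\{h\})$ with weight $m'$, and $(S\cup\{h\})|S'$ with weight $m-m'$. Types are unordered, so there are seven in all.

The poles of $P_{ij}$ lie at bonds. At each bond, {\em the order of the pole is the total weight of the types which separate $i$ from $j$}.

\begin{lemma}\label{balance}
The pole divisor of $P_{ij}$ has the same degree over the two rulings of $Q$.
\end{lemma}

\pf Let $\pi=\xi\wedge\eta$, with $\xi\cdot\eta=2$, and let $*$ be the Hodge operator, with $*^2=1$. Put $p_{ij}=\pi(a_i,a_j)$ and $p'_{ij}=(*\pi)(a_i,a_j)$. The bivector $*\pi$ is related to the form $P'=|x|^2-P$ as $\pi$ is to $P$. Hence
\begin{equation}\label{pp}
p_{ij}p_{ik}=4(P_{ij}P_{ik}-P_{ii}P_{jk}),\qquad p'_{ij}p'_{ik}=4(P'_{ij}P'_{ik}-P'_{ii}P'_{jk}).
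\end{equation}
The functions $X=P_{ij}$ and $Y=p_{ij}p'_{ij}/4$ are rational on $C$, and
$$Y^2=(X^2-1)\big((X-a_i\cdot a_j)^2-(|a_i|^2-1)(|a_j|^2-1)\big).$$
Both factors have simple roots, and by our assumption they are different polynomials. So the right side is not a square, and the equation defines an irreducible curve. On it $X$ has two simple poles, distinguished by $Y/X^2\to\pm1$. Their pull-backs to $\tilde C$ have equal degrees.

It remains to see that, at a pole of $P_{ij}$, the limit $\pm1$ of $p'_{ij}/p_{ij}$ is determined by the ruling. The leading coefficient of $\pi$ is a multiple of $\xi_0\wedge\eta_0$, which is self-dual or anti-self-dual according to the ruling. This proves the claim for $i\in S$ and $j\in S'$. For a pair $i,h$ with $h\notin S\cup S'$, take $k$ in the support not containing $i$. Then $P_{ih}P_{ik}$ has a higher pole than $P_{hk}$, and (\ref{pp}) shows that the limits for $i,h$ and for $i,k$ agree.\eop

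\begin{prop}\label{both}
All bonds are ordinary, and every type which occurs in one ruling occurs in the other.
\end{prop}

\pf Consider a bond which is not ordinary, say with $S=\{1\}$, $h=2$ and $S'=\{3,4\}$. Then $\omega_{11}=0$. The term $z_1z_2$ dominates all the remaining terms of $\Omega(z)$, so $\omega_{12}=0$. As the edge $e_1e_2$ is not on $Q$, we have $\omega_{22}\ne0$.

For each type, let $d$ be its total weight in the first ruling minus its total weight in the second. Write $d_i$ for the type $i|jkl$, and $\Delta$ for the sum over the three types $ij|kl$. Lemma \ref{balance} says that
$$d_i+d_j+\Delta-d_{ij|kl}=0 .$$
It follows that the $d_i$ have a common value $d_0$, and that $d_{ij|kl}=-d_0$. If $d_0\ne0$, all seven types occur, so all $\omega_{ii}=0$. Then all bonds are ordinary, and an edge meets $Q$ only in its vertices, which excludes the types $ij|kl$. Hence every $d$ is zero.

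Return to the bond which is not ordinary. Its type $12|34$ also occurs in the other ruling, at a generator joining the edges $e_1e_2$ and $e_3e_4$. The first edge meets $Q$ only at $e_1$. So both generators through $e_1$ meet $e_3e_4$, and $\omega_{13}=\omega_{14}=0$. The first row of $\Omega$ is then zero, a contradiction.\eop

\section{Recovering the absolute from the bonds}

We now finish the proof of Theorem \ref{curved}. Since $P_{ij}$ is not constant, every pair of indices is separated by some type which occurs.

\begin{prop}\label{orth}
If no type $i|jkl$ occurs, then (iii) holds. Conversely, (iii) gives infinitely many proper common tangents.
\end{prop}

\pf Suppose that $12|34$ occurs. We have two generators from opposite rulings, each joining the skew edges $e_1e_2$ and $e_3e_4$. They are coplanar, so they share an end, say $\xi_0=(\rho_0,1,0,0)$. Their other ends are distinct points of $e_3e_4$, different from $e_3$ and $e_4$. Thus $\omega_{33}\omega_{44}\ne0$. Let $\sigma_i$ denote the reflection along $e_i$, when it is defined. It changes only the coordinate $x_i$.

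We claim that $C$ is invariant under $\sigma_4$. Write $\xi=\bar\xi+se_4$ and $\eta=\bar\eta+te_4$, with $\bar\xi,\bar\eta$ orthogonal to $e_4$. The vectors $\bar\xi,\bar\eta$ are determined by $(z_1,z_2,z_3)$, and so are $s^2$, $t^2$ and $st$. Thus $(z_1:z_2:z_3)$ determines the line up to $\sigma_4$, and satisfies
$$H=|\bar\xi|^2|\bar\eta|^2-(\bar\xi\cdot\bar\eta-2)^2=0 .$$
Put $(z_1,z_2,z_3)=(\rho,1,\varepsilon)$. At $\varepsilon=0$, the function $\varepsilon^2H$ is a constant multiple of the Gram determinant of $\rho e_1+e_2,e_3,e_4$. Its roots give the tangent planes through the edge $e_3e_4$. They are simple, because that edge is not tangent to $Q$. So the curve $\varepsilon^2H=0$ is smooth at $(\rho_0,0)$. The branches of $C$ at our two bonds both cover a neighborhood of this point, so $\sigma_4$ exchanges them. This proves the claim, and the same argument applies to $\sigma_3$.

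In short, for each type $ij|kl$ which occurs, $C$ is invariant under the reflections at both vertices of one of its two edges. At least two types occur. Any edge of a second type has a vertex in $\{1,2\}$, so $C$ is invariant under, say, $\sigma_2$. This reflection takes a bond of type $12|34$ to a bond. The image of the end on $e_3e_4$ has support containing $\{3,4\}$. As no type $i|jkl$ occurs, its coordinate $x_2$ is still zero, so that end is orthogonal to $e_2$. Hence $e_3e_4$ is orthogonal to $e_2$ as well as to $\xi_0$, and the two edges are orthogonal. The same holds for the second type, so $\Omega$ is diagonal.

For diagonal $\Omega$ we have $\omega_{ii}=1/|a_i|^2$, and the last equation of (\ref{torus}) is $\sum\omega_{ii}=2$. Conversely, under this condition only the equations $\sum\omega_{ii}z_i^{\pm2}=0$ remain. In the variables $z_i^2$ they define a plane cubic which is not contained in the coordinate planes.\eop

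Suppose now that $1|234$ occurs. Then
$$\Omega=2x_1f(x_2,x_3,x_4)+\Omega'(x_2,x_3,x_4),\qquad f=f_2x_2+f_3x_3+f_4x_4 .$$
With $y=(z_2,z_3,z_4)$ and $\varepsilon=1/z_1$, the system (\ref{torus}) reads
\begin{equation}\label{local}
\begin{gathered}
2f(y)=-\varepsilon\Omega'(y),\qquad \Omega'(y^*)=-2\varepsilon f(y^*),\\
f(y^*)=\varepsilon(2-\Omega'(y,y^*))-\varepsilon^2f(y).
\end{gathered}
\end{equation}
Both generators through $e_1$ are limits at bonds of this type. At such a bond $\varepsilon\to0$ and $y$ tends to a point $y_0$ with non-zero coordinates. The second end is $(0,y_0^*)$, and $f(y_0)=f(y_0^*)=\Omega'(y_0^*)=0$. In particular at most one coefficient of $f$ vanishes, and if one does, the other two have equal squares.

\begin{prop}\label{three}
If $f_2f_3f_4\ne0$, then (vi)(a) or (vi)(b) holds. Conversely, these forms give infinitely many proper common tangents.
\end{prop}

\pf Put $g=f_2x_3x_4+f_3x_2x_4+f_4x_2x_3$, so that $g(y)=z_2z_3z_4f(y^*)$. The limits of $y$ at the two bonds are distinct, so they are the two points where the line $f=0$ meets the conic $g=0$. The involution $y\mapsto y^*$ permutes them. It cannot fix both, since two sign vectors on $f=0$ would force a coefficient of $f$ to vanish. So the limits are $y_0$ and $y_0^*$, and $\Omega'$ vanishes at both.

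The vector $a_2$ lies in the tangent plane at $e_1$, which is spanned by $e_1$, $(0,y_0)$ and $(0,y_0^*)$. This gives $|a_2|^2=2/\Omega'(y_0,y_0^*)$, so $\Omega'(y_0,y_0^*)\ne2$. By (\ref{local}), at either bond $f(y^*)$ has exactly the order of $\varepsilon$, while $f(y)$ and $\Omega'(y^*)$ have higher order. Thus the branch traced by $y$ is tangent to $f=0$, and the branch traced by $y^*$ is tangent to both $g=0$ and $\Omega'=0$. The two conics therefore touch at $y_0$ and at $y_0^*$, and
$$\Omega'=cg+c'f^2,\qquad c\ne0 .$$

The function $f(y)$ is not identically zero, since otherwise $\Omega'(y)=0$ and $y$ is constant. Put
$$w=\frac{g(y)}{f(y)},\quad T=f(y)f(y^*),\quad B=g(y,y^*),\quad F=wf(y^*)+\frac{f(y)}{w}.$$
The first two equations of (\ref{torus}) are $2z_1=-cw-c'f(y)$ and $2/z_1=-c/w-c'f(y^*)$. Their product, and the third equation, give
$$c^2+cc'F+c'^2T=4,\qquad c(2B-F)=4 .$$
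Eliminating $F$, we find
\begin{equation}\label{star}
c^2-4+c'(2cB-4+c'T)=0 .
\end{equation}
If $c'=0$, then $c=\pm2$. Changing the sign of $a_1$ if necessary, we have (a).

Let $c'\ne0$. Then $2cB+c'T$ is constant along two transversal branches through $y_0$, namely the branch of $y$ at the first bond and that of $y^*$ at the second. Since $T$ is critical at $y_0$, so is $B$. With $p_{ij}=z_i/z_j-z_j/z_i$ evaluated at $y_0$, this says $f_2p_{34}=f_3p_{42}=f_4p_{23}$. On the other hand $f(y_0)=f(y_0^*)=0$ gives $(f_2:f_3:f_4)=(p_{34}:p_{42}:p_{23})$. So the $f_j^2$ are equal, and after sign changes $f=\lambda(x_2+x_3+x_4)$. Then $2B=T/\lambda-3\lambda$. As $T$ is not constant, (\ref{star}) forces $c'=-c/\lambda$ and $c^2+c/\lambda=1$. With $\mu=c\lambda$, this is (b).

Conversely, (\ref{star}) is an identity for the forms (a) and (b). So it suffices to solve $c(2B-F)=4$, that is,
$$(2B-4/c)f(y)f(y^*)=z_2z_3z_4f(y^*)^3+f(y)^3/(z_2z_3z_4).$$
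This equation holds at the common zeros of $f$ and $g$, which have non-zero coordinates. It does not hold identically on $f=0$ or on $g=0$. So it has a curve of solutions with $f(y)f(y^*)\neq0$, and each of them determines $z_1$.\eop

\begin{prop}\label{two}
Suppose that $1|234$ occurs, and that Proposition \ref{three} applies to no type $i|jkl$. Then (vi)(c) or (vi)(d) holds. Conversely, these forms give infinitely many proper common tangents.
\end{prop}

\pf We may assume $\omega_{14}=0$ and $\omega_{12}=\omega_{13}=\lambda\neq0$. The edge $e_1e_4$ meets $Q$ only at $e_1$, so the types $4|123$ and $14|23$ do not occur. To separate $2$ from $4$ we need $2|134$ or $12|34$. To separate $3$ from $4$ we need $3|124$ or $13|24$.

Suppose that $2|134$ occurs. Each of the edges $e_1e_3$ and $e_2e_4$ then has at most one point on $Q$ other than a vertex. So $13|24$ cannot occur in both rulings, and $3|124$ occurs. The same argument works with $2$ and $3$ exchanged. In this situation $\omega_{11}=\omega_{22}=\omega_{33}=0$, while $\omega_{12},\omega_{13},\omega_{23}$ are non-zero. By hypothesis $\omega_{24}=\omega_{34}=0$, and $\omega_{12}^2=\omega_{13}^2=\omega_{23}^2$. After sign changes, $\Omega=\omega x_4^2+\Phi$ with
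$$\Phi=-2\mu(x_1x_2+x_1x_3+x_2x_3).$$

Otherwise $12|34$ and $13|24$ both occur. The only possible end on $e_1e_2$ is $(-\omega_{22},2\lambda,0,0)$. Both generators through it meet $e_3e_4$, so it is orthogonal to $e_3$ and $e_4$. This gives $\omega_{24}=0$ and $\omega_{22}=2\omega_{23}$. Likewise $\omega_{34}=0$ and $\omega_{33}=2\omega_{23}$. So $\Omega=\omega x_4^2+\Phi$ with
$$\Phi=2\lambda x_1(x_2+x_3)+2\mu(x_2^2+x_2x_3+x_3^2).$$

In both situations, eliminating $z_4$ turns (\ref{torus}) into the equivalent system
$$\Phi(z,z^*)=2-\omega,\qquad \Phi(z)\Phi(z^*)=\omega^2 .$$
For the first $\Phi$, put $T=(z_1+z_2+z_3)(1/z_1+1/z_2+1/z_3)$. The system is $\mu(T-3)=\omega-2$ and $4\mu^2T=\omega^2$. It is consistent exactly when $\omega^2=4\mu(\omega+3\mu-2)$, and then it defines a curve.

For the second $\Phi$, scale so that $z_2z_3=1$, and put $s=z_2+z_3$. The first equation is $\lambda s(z_1+1/z_1)=2-\omega-\mu(s^2+2)$. Substituting it in the second gives
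$$\lambda^2s^2-\mu(s^2-1)(\omega+3\mu-2)=\omega^2/4 .$$
Since $s^2=2+2P_{23}$ is not constant, $\lambda^2=\mu(\omega+3\mu-2)=\omega^2/4$. Up to the sign of $a_1$, this is (d). Conversely, under these conditions every general $s$ gives a solution.\eop

\noindent
{\em Proof of Theorem \ref{curved}:}\ Collinear centers are covered by Lemma \ref{col}. For necessity, Lemma \ref{const} and Proposition \ref{cop} treat coplanar centers. Lemma \ref{const} and Propositions \ref{pair}, \ref{orth}, \ref{three} and \ref{two} treat independent centers. Sufficiency is contained in Propositions \ref{cop}, \ref{suff}, \ref{orth}, \ref{three} and \ref{two}.\eop

\section{Common tangents in real space forms}

Finally we deduce the two corollaries. For collinear centers, the rotations of Lemma \ref{col} are real and give the result. So let the centers be non-collinear, and suppose that there are infinitely many real common tangents.

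In case (vi) of Theorem \ref{curved} we have $\omega_{11}=0$, so $a_2,a_3,a_4$ span an isotropic plane. Together with Proposition \ref{pair}, this shows that {\em one of (i), (ii), (iii), (v) holds, or three centers span an isotropic plane.} In case (v) the coordinates can be taken real, since the centers are real.

\medskip\noindent
{\em Proof of Corollary \ref{hyp}:}\ Take the signature $(+,-,-,-)$, so that the centers lie in the closed ball $|x|^2\ge0$. Two distinct points of this ball are never orthogonal, which excludes (i), (ii) and (iii). A plane through two of them meets the open ball, so it is not isotropic.

In case (v) we have $d_2=d_3=0$, and the mean of $|x|^2$ over the four sign vectors is $d_1$. If $d_1=0$, then $|x|^2$ vanishes at all four of them and hence on the plane, which is impossible. So $d_1>0$ and $|x|^2=d_1x_1^2+2h_1x_2x_3$ with $h_1\neq0$. This form has two positive directions, which is also impossible.\eop

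\noindent
{\em Proof of Corollary \ref{ell}:}\ The absolute has no real points and no real tangent planes, so only cases (i), (ii) and (iii) of Theorem \ref{curved} remain. In case (i) the line $\ell$ is real, and Proposition \ref{suff} gives a circle of real tangents.

In case (iii), the real lines are the solutions of (\ref{torus}) with all $z_i$ of modulus one. The equation $\sum z_i^2\sin^2r_i=0$ describes closed plane quadrilaterals with sides $\sin^2r_i$. Every side is less than half of the perimeter $2$, so there is a one-parameter family of them.

In case (ii), $J$ is real, since it is multiplication by a quotient of two real unit quaternions representing $c_1$ and $c_2$. If one ball contains another, a common tangent must pass through a point where the two spheres touch. By Lemma \ref{point} there are only finitely many such tangents.

Suppose that no ball contains another. We may take $c_1=1$, $c_2=w$ and $c_3$ to be real unit quaternions. Let $d_{ij}$ be the distance between $c_i$ and $c_j$. For $v$ on the unit circle orthogonal to $1$ and $w$, we need a point $u$ of the unit two-sphere with
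$$u\cdot v=\cos2r_1,\qquad u\cdot c_3v\bar c_3=\cos2r_3 .$$
These two circles meet whenever
$$\cos(2r_1+2r_3)<v\cdot c_3v\bar c_3<\cos(2r_1-2r_3).$$
As $v$ varies, the middle term fills the interval $[\cos2d_{13},-\cos2d_{23}]$. This interval meets the open interval above, because $d_{13}>|r_1-r_3|$, $d_{23}>|r_2-r_3|$ and $r_1+r_2=\pi/2$. So an arc of values of $v$ gives real common tangents.\eop

\end{document}
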